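\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\concept}[1]{\textbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\nopagebreak\hfill\rule{1ex}{0.8em}\medskip}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight Bounds for Do-All With Crashing Processors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Do-All problem, in which $p$ synchronous message-passing
processors must perform $t\ge p$ tasks although up to $p-1$ of them may
crash, possibly in the middle of a broadcast. Work is measured in available
processor steps, so that waiting is charged. It has long been known that
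$\Omega(t+p\log p/\log\log p)$ work is necessary, and that this much suffices
if an oracle tells every processor which tasks remain and which processors
are alive. We show that the oracle is not needed. We describe two
deterministic algorithms with work $O(t+p\log p/\log\log p)$. Neither knows
the number $f$ of crashes, and both have optimal work for every value of $f$.
The first uses messages of $O(\log p)$ bits. When a constant fraction of the
processors survive, it finishes in $O(t/p+\log p/\log\log p)$ rounds, which
closes the gap left by Fischer and Gelles for task completion in the
congested clique. The second sends $O(p^{1+\eps})$ messages in all, for any
fixed $\eps>0$. Both use tables whose existence we prove by the probabilistic
method.
\end{abstract}

\section{Introduction}
\label{section-introduction}

Given $p$ processors and $t$ independent, idempotent tasks, the
\concept{Do-All} problem of Dwork, Halpern and Waarts~\cite{DHW} is to perform
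every task at least once, in every execution in which some processor does not
crash. The processors run in synchronous rounds and communicate by messages.
The \concept{work} of an execution is the sum, over all processors, of the
number of rounds that the processor runs before it halts or crashes. This
measure, also called \concept{available processor steps}~\cite{KS92,DMY},
charges for idle rounds as well as for productive ones.

The problem has two sources of difficulty. The first is that an adversary can
crash exactly the processors that were sent to some set of tasks. This alone
forces $\Omega(t+p\log p/\log\log p)$ work. The second is that a processor may
crash after only some of its messages have been delivered, so that the
survivors disagree about what has been done and about who is left. They could
remove the disagreement by running consensus, but deterministic consensus takes
a number of rounds linear in the number of crashes.

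Georgiou, Russell and Shvartsman~\cite{GRS} isolated the first difficulty by
giving the processors an oracle with perfect knowledge. They showed that the
optimal work with at most $f\ge1$ crashes is then $\Theta(t+p\lambda)$, where
\begin{equation}
\label{eq-lambda}
\lambda=\lambda(p,f)=1+\frac{\log p}{\log\max\{p/f,\ \log p\}}.
\end{equation}
Thus $\lambda$ is constant for $f\le p^{1-\Omega(1)}$ and is
$\Theta(\log p/\log\log p)$ for $f\ge p/\log p$. It has remained open whether
a message-passing algorithm can match this bound. We show that one can: the
second difficulty costs only a constant factor.

Our processors never try to agree. In each round, each processor has a fixed
preference list over the tasks, and it performs the first task on the list
that it does not know to be done. Suppose that $V$ contains every task about
which any processor is in doubt. No processor need know $V$. Even so, after
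the round each processor can certify that the first element of $V$ on its list
is done, because it either knew this already or has just performed that task.
Processors with inconsistent views therefore behave as though they were
sampling from one common set.

\subsection{Our results}
\label{section-results}

We prove the following for all $t\ge p$ and $f<p$.

\begin{itemize}
\item A deterministic algorithm with work $O(t+p\lambda)$ whose messages have
$O(\log p)$ bits (Theorem~\ref{theorem-broadcast}). It does not know $f$ and
does not assume reliable broadcast. It is described in
Section~\ref{section-lists}.

\item As a consequence, the tight bound $\Theta(t/p+\log p/\log\log p)$ on the
number of rounds needed to complete $t$ tasks in a congested clique in which
a constant fraction of the processors may crash
(Corollary~\ref{corollary-rounds}). The previous upper bound was
$O(\ceil{t/p}\log p)$~\cite{FG}.

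\item For each fixed $\eps>0$, a deterministic algorithm with the same optimal
work that sends only $O(p^{1+\eps})$ messages
(Theorem~\ref{theorem-gossip}). The previous bound for this number of messages
was $O(t+p\log^3p)$ work~\cite{GKS}. This algorithm is described in
Section~\ref{section-gossip}.
\end{itemize}

The matching lower bound is known, and we include a short proof in
Section~\ref{section-measuring}. Like the algorithms of~\cite{FG,GKS} and the
best algorithm of~\cite{CGKS}, ours depend on fixed combinatorial tables that
we do not construct explicitly. Random tables of polynomial size work with
probability $1-o(1)$, against all crash patterns at once and against an
adversary that knows the tables. Section~\ref{section-conclusions} lists some
remaining questions.

\subsection{Related work}
\label{section-related}

Dwork, Halpern and Waarts~\cite{DHW} counted only task executions, so that a
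processor could wait for free. Optimal work in that sense can be achieved by
letting one processor act at a time. Under the available-steps measure,
De~Prisco, Mayer and Yung~\cite{DMY} obtained $O(t+(f+1)p)$ work, and Galil,
Mayer and Yung~\cite{GMY} reduced the number of messages needed for this bound.
Chlebus, De~Prisco and Shvartsman~\cite{CDS} obtained
$O((t+p\log p/\log\log p)\log f)$ work, assuming that a multicast reaches all
of its recipients or none.

Without that assumption, Chlebus, G\c{a}sieniec, Kowalski and
Schwarzmann~\cite{CGKS} obtained $O(t+p\log^2p)$ work. When a constant fraction
of the processors survive, their message count satisfies the same bound, and
we do not improve on that count. Georgiou, Kowalski and Shvartsman~\cite{GKS}
obtained $O(t+p\log^3p)$ work with $O(p^{1+\eps})$ messages for any number of
crashes. Recently, Fischer and Gelles~\cite{FG} studied the number of rounds
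when messages have $O(\log p)$ bits and at most $\alpha p$ processors crash.
Their bound is within a factor $\log\log p$ of optimal when $t=p$, and within
a factor $\log p$ when $t$ is large.

Several of our ingredients come from earlier work. Scheduling tasks by
permutations goes back to Anderson and Woll~\cite{AW}. It was used for message
passing in~\cite{CGKS,GKS}, and by Kowalski and Shvartsman~\cite{KS05}, whose
algorithms for asynchronous processors have work $O(t\log p+p\log t)$ when
message delays are constant. The consistency of first choices between nested
sets is the basis of min-wise hashing~\cite{BCFM}. Fischer and
Gelles~\cite{FG} measure progress by the set of tasks not yet known to be done
by all survivors, and let one short message certify many tasks; we do both.
Communicating within a large well-connected part of a faulty sparse network is
an idea of Dwork, Peleg, Pippenger and Upfal~\cite{DPPU}, also used
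in~\cite{CGKS,GKS}.

The main new step is a union bound over long stretches of an execution
(Lemma~\ref{lemma-lists}). It pays for each crash once, instead of paying in
every round for the choice of the set of survivors. For the second algorithm
we also use a communication schedule that depends only on the time, so that
processors never have to estimate how many of them are left.

\section{Measuring performance}
\label{section-measuring}

The processors have identifiers in $[p]=\{1,\ldots,p\}$ and know $p$ and the
list of tasks. A processor is \concept{active} until it halts or crashes. In
each round an active processor performs at most one task, then sends messages
to any processors it chooses, and then receives the messages sent to it in
that round. Local computation is free. The adversary may crash a processor at
any point. If it does so during the sending, an arbitrary subset of the
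messages is delivered.

An algorithm must be correct whenever at least one processor does not crash.
In particular no processor may halt while a task is unperformed, since the
adversary could then crash all the others. We bound the work of executions
with at most $f$ crashes, where $1\le f<p$.

Logarithms are binary, except for $\ln$. Throughout, $0<\eps<1$ is a constant,
hidden constants may depend on $\eps$, and $p$ is sufficiently large in terms
of $\eps$. For bounded $p$, every processor can simply perform every task. We
assume $t\ge p$; the upper bounds extend to smaller $t$ by adding dummy tasks.

\subsection{The lower bound}

The following is due to Georgiou, Russell and Shvartsman~\cite{GRS}, building
on Kanellakis and Shvartsman~\cite{KS92}.

\begin{theorem}
\label{theorem-lower}
For every deterministic algorithm there is an execution with at most $f$
crashes in which the work is $\Omega(t+p\lambda)$ and the tasks take
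$\Omega(t/p+\lambda)$ rounds to complete.
\end{theorem}
\begin{proof}
The bounds $t$ and $t/p$ hold in every execution. Let
$f_0=\min\{f,\floor{p/2}\}$, $x=\max\{p/f_0,\log p\}$ and
$R=\floor{\log p/(3\log x)}$. Then $\lambda=O(R+1)$, so we may assume $R\ge1$.
Put $\theta=f_0/(pR)\ge x^{-2}$.

In each of the first $R$ rounds, if $u$ tasks are unperformed, the adversary
selects the $\floor{\theta u}$ of them that the fewest processors are about to
perform. It crashes those processors, of which there are at most $\theta p$.
When $\theta u\ge1$, this leaves at least $\theta u/2\ge x^{-3}u$ tasks
unperformed. Since $t\ge x^{3R}$, induction shows that at least $x^{-3r}t\ge1$
tasks remain after round $r\le R$. There are at most $f_0$ crashes, so at least
$p/2$ processors are active in all $R$ rounds.
\end{proof}

\subsection{Reducing the number of tasks}
\label{section-jobs}

Let $n=\min\{t,\ p\ceil{\log p}\}$, and divide the tasks into $n$
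\concept{jobs} of at most $\ceil{t/n}$ tasks each. An algorithm that treats
jobs as tasks can be simulated by replacing each of its rounds with
$\ceil{t/n}$ rounds, in the last of which the messages are sent. If its work
is $O(n+p\lambda)$, then the work of the simulation is $O(t+p\lambda)$. Indeed,
either $n=t$, or $p\lambda=O(n)$ and $\ceil{t/n}\le 2t/n$.

From now on we therefore consider $n$ jobs that take one round each, where
$p\le n\le p\ceil{\log p}$.

\section{Algorithm based on preference lists}
\label{section-lists}

Each processor $v$ keeps a set $K_v$ of jobs that it knows to be done,
initially empty. It adds to $K_v$ the jobs that it performs and the jobs that
it is told about. Time is divided into \concept{phases}
$i=0,1,\ldots,\Phi-1$. We put
\[
L=\ceil{\log p}^2,\qquad
\Phi=L(\ceil{\log n}+1),\qquad
k_i=2^{\floor{i/L}},\qquad
\sigma=p^{1-\eps/3}.
\]
Thus $\Phi=O(\log^3p)$ and $k_i<2n$. Each phase consists of some
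\concept{working rounds}, followed by $D$ rounds used only for communication,
where $D\ge0$ is a constant.

\begin{enumerate}
\item Phase $0$ has $\ceil{n/p}$ working rounds. The jobs are partitioned in
advance into $p$ \concept{shares} of size at most $\ceil{n/p}$, and each
processor performs its own share.

\item Phase $i\ge1$ has $k_i$ working rounds. For each processor $v$ and each
such round $r$ there is a fixed permutation $\pi_{v,r}$ of the jobs, its
\concept{preference list}, known to all processors. In round $r$, processor
$v$ performs the first job of $\pi_{v,r}$ that is not in $K_v$. If there is no
such job, it is idle.

\item A processor halts at the end of a phase if $K_v$ contained all the jobs
at the beginning of that phase.
\end{enumerate}

A processor that is not idle adds a job to $K_v$. Hence every processor knows
that all jobs are done by the end of the first phase with $k_i\ge n$, and it
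halts by the end of the next. So the algorithm is correct for any choice of
lists, and no processor is active in phase $\Phi-1$.

It remains to say how processors communicate. The simplest choice is the
\concept{broadcast rule}, for which $D=0$. In the last round of phase $0$, each
processor tells all the others that its share is done. In each later round $r$,
processor $v$ sends to all the others the position in $\pi_{v,r}$ of the job
that it has just performed, or $n$ if it was idle. Every job up to that position
is done, and a recipient adds all these jobs to its own set. These messages have
$O(\log p)$ bits.

\subsection{Progress within a phase}

We state the properties of the communication rule that the analysis uses, so
that we can substitute another rule in Section~\ref{section-gossip}. Let $a_i$
be the number of processors active at the beginning of phase $i$, and let $S_i$
be the set of those that do not crash during it. Then $S_i\subseteq S_{i-1}$
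and $a_{i+1}\le|S_i|\le a_i$.

A communication rule is \concept{adequate} if it reports only jobs that are
done, and if in every execution each phase $i$ has a \concept{core}
$C_i\subseteq S_i$, possibly empty, with
\[
|S_i\setminus C_i|\le\sigma/k_i
\]
and with the following property. For all $v,v'\in C_i$, at the end of phase $i$
the set $K_{v'}$ contains:
\begin{enumerate}
\item[(C1)] if $i=0$, the share of $v$;
\item[(C2)] if $i\ge1$, for each working round $r$ of the phase, all jobs of
$\pi_{v,r}$ up to and including the one that $v$ performed, or all jobs if $v$
was idle;
\item[(C3)] if $i\ge1$ and $v\in C_{i-1}$, every job that all members of
$C_{i-1}$ knew to be done at the end of phase $i-1$.
\end{enumerate}
The broadcast rule is adequate with $C_i=S_i$, for any $\eps$. Conditions (C1)
and (C2) hold because all messages of $v$ in the phase are delivered, and (C3)
holds because $v'\in S_{i-1}$.

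Fix an adequate rule and an execution. For $i\ge1$, let $V_i$ be the set of
jobs that at least one member of $C_{i-1}$ does not know to be done at the end
of phase $i-1$, and let $B_i=C_{i-1}\cap C_i$. Phase $i\ge1$ is \concept{good}
if both $B_i$ and $V_i$ are nonempty, and \concept{bad} otherwise. For a
nonempty set $U$ of jobs, write $h_{v,r}(U)$ for its first element in
$\pi_{v,r}$.

\begin{lemma}
\label{lemma-phase}
The following hold for every $i\ge1$.
\begin{enumerate}
\item[(a)] $|S_i\setminus B_i|\le3\sigma/k_i$.
\item[(b)] If phase $i$ is good, then $V_{i+1}\subseteq V_i$, and
$h_{v,r}(V_i)\notin V_{i+1}$ for every $v\in B_i$ and every working round $r$
of the phase.
\item[(c)] If phase $i$ is bad, then $a_{i+1}\le3\sigma/k_i$.
\item[(d)] If a member of $C_i$ halts at the end of phase $i$, then
$V_{i+1}=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the set $S_i\setminus B_i$ is contained in the union of
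$S_i\setminus C_i$ and $S_{i-1}\setminus C_{i-1}$, and $k_{i-1}\ge k_i/2$.

For (b), the inclusion follows from (C3) applied to any $v\in B_i$. Such a $v$
begins the phase knowing that all jobs outside $V_i$ are done. Any job that it
performs in round $r$ therefore lies in $V_i$, and comes no earlier in
$\pi_{v,r}$ than $h_{v,r}(V_i)$. Now apply (C2).

For (c), if $B_i=\emptyset$ we use (a). If $V_i=\emptyset$, then every member
of $B_i$ halts at the end of phase $i$, and we use (a) again.

For (d), a processor that halts was idle throughout the phase, so (C2) applies.
\end{proof}

\subsection{Choosing the lists}

For fixed sets $Z\subseteq U$ and a random list, the event $h_{v,r}(U)\notin Z$
has probability $1-|Z|/|U|$. This suggests that $V_i$ shrinks quickly, but the
suggestion cannot be confirmed one round at a time. If half of the processors
have crashed, they might be exactly those whose first choices cover half of
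$V_i$. The point is that the adversary cannot arrange this over and over,
because the set of survivors changes slowly while the lists are new in each
round. We therefore treat a whole interval of phases at once.

A \concept{pattern} consists of the following data.
\begin{itemize}
\item An interval $J=[b,c]\subseteq[1,\Phi-1]$ of phases, divided into
consecutive nonempty \concept{blocks} $J_1,\ldots,J_m$.
\item A set $P_i\subseteq[p]$ for each $i\in J$.
\item Nonempty sets of jobs
$U_1\supseteq Z_1\supseteq U_2\supseteq Z_2\supseteq\cdots\supseteq U_m\supseteq Z_m$
with $|U_{j+1}|\le|U_j|/2$.
\end{itemize}
Let $I_j$ be the set of pairs $(v,r)$ such that $r$ is a working round of a
phase $i\in J_j$ other than the last phase of $J_j$, and $v\in P_i$. The
pattern \concept{occurs} if $h_{v,r}(U_j)\notin Z_j$ for all $j$ and all
$(v,r)\in I_j$. Its \concept{size} is $u=|U_1|$, and its \concept{turnover} is
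\[
g=\min\{|P_b|,\ p-|P_b|\}+\sum_{i=b+1}^{c}|P_i\triangle P_{i-1}|.
\]
Define
\[
H(u,g)=u\ln\frac{16en}{u}+g\ln\frac{ep\Phi}{g}+2\Phi,
\]
where the middle term is $0$ if $g=0$. This function is nondecreasing in each
argument for $1\le u\le n$ and $0\le g\le p\Phi$.

\begin{lemma}
\label{lemma-lists}
Choose the lists independently and uniformly at random. With probability at
least $1-1/p$, every pattern that occurs satisfies
\begin{equation}
\label{eq-pattern}
\sum_{j=1}^m|I_j|\,\frac{|Z_j|}{|U_j|}\ \le\ H(u,g).
\end{equation}
\end{lemma}
\begin{proof}
The sets $I_j$ are disjoint, so a fixed pattern occurs with probability
$\prod_j(1-|Z_j|/|U_j|)^{|I_j|}$. If it violates~(\ref{eq-pattern}), this is at
most $e^{-H(u,g)}$.

We count the patterns with given $u$ and $g$. There are at most $3^\Phi$
choices for the interval and its blocks, since each phase is outside $J$, last
in a block, or neither. The sets $P_i$ are determined by one bit, saying which
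of $P_b$ and its complement is smaller, together with a set of $g$ pairs in
$[p]\times J$ that lists this smaller set and the symmetric differences. This
gives at most $2(ep\Phi/g)^g$ choices. There are at most $(en/u)^u$ choices for
$U_1$. Given $U_j$, there are at most $4^{|U_j|}$ choices for $Z_j$ and
$U_{j+1}$, and $\sum_j|U_j|\le2u$.

The number of patterns is therefore at most $2\cdot3^\Phi e^{H(u,g)-2\Phi}$.
Summing over $u$ and $g$, the failure probability is at most
$2n(p\Phi+1)(3/e^2)^\Phi\le1/p$.
\end{proof}

We fix lists for which the conclusion holds. The next lemma says that an
interval of good phases does little work, apart from a few phases in which
$V_i$ shrinks by a prescribed factor.

\begin{lemma}
\label{lemma-interval}
Let $J=[b,c]$ be an interval of good phases, and let $0<\theta\le1/2$. There
are a set $E\subseteq J$ and an integer $g$ with $0\le g\le2p$ such that
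\[
|E|\le1+\frac{\log(|V_b|/|V_c|)}{\log(1/\theta)},\qquad
\sum_{i\in J\setminus E}k_i|B_i|\le\frac{H(|V_b|,g)}{\theta},
\]
and
\begin{equation}
\label{eq-turnover}
g\le\min\{2|S_b|,\ p-|S_c|\}+9\Phi\sigma.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma-phase}(b), $V_b\supseteq\cdots\supseteq V_c\ne\emptyset$.
We divide $J$ into blocks from left to right. If block $j$ begins at phase $x$,
it ends at the first phase $y\ge x$ with $|V_{y+1}|<\theta|V_x|$, or at $y=c$
if $J$ contains no such phase. Put $U_j=V_x$ and $Z_j=V_y$. Then
$|Z_j|\ge\theta|U_j|$ and $|U_{j+1}|<\theta|U_j|$. Let $E$ consist of the last
phases of the blocks. Since $|U_m|\ge|V_c|$, the bound on $|E|=m$ follows.

With $P_i=B_i$, these data form a pattern, and we claim that it occurs. Let
$x\le i<y$, let $v\in B_i$, and let $r$ be a working round of phase $i$. We have
$Z_j\subseteq V_{i+1}\subseteq V_i\subseteq U_j$. If $h_{v,r}(U_j)$ were in
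$Z_j$, it would also be the first element of $V_i$, and it would lie in
$V_{i+1}$. This contradicts Lemma~\ref{lemma-phase}(b). Hence
(\ref{eq-pattern}) holds, and it gives the second bound because
$\sum_j|I_j|=\sum_{i\in J\setminus E}k_i|B_i|$.

It remains to bound the turnover $g$. We have
\[
B_i\triangle B_{i-1}\subseteq
(S_{i-1}\setminus S_i)\cup(S_i\setminus B_i)\cup(S_{i-1}\setminus B_{i-1}).
\]
So Lemma~\ref{lemma-phase}(a) gives
\[
g\le\min\{|S_b|,\ p-|S_b|\}+3\sigma+|S_b\setminus S_c|+6\Phi\sigma.
\]
This implies~(\ref{eq-turnover}), and $g\le2p$ follows because
$9\Phi\sigma\le p$.
\end{proof}

\subsection{Total work}

Let $w_i=a_ik_i$ and $W=\sum_{i\ge1}w_i$. The work of the execution is at most
\begin{equation}
\label{eq-work}
p(\ceil{n/p}+D)+(D+1)W.
\end{equation}
Because the phase length grows slowly, neither a single phase nor the effort
lost to crashes can account for much of $W$.

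\begin{lemma}
\label{lemma-waste}
For every $i\ge1$ we have $w_i\le a_i+2W/L$. Moreover,
\[
\sum_{i\ge1}k_i(a_i-|B_i|)\le2p+O(W/\log p).
\]
\end{lemma}
\begin{proof}
If $i<L$, then $w_i=a_i$. If $i\ge L$, then each of the $L$ phases
$j=i-L+1,\ldots,i$ has $a_j\ge a_i$ and $k_j\ge k_i/2$, so $w_i\le2W/L$.

By Lemma~\ref{lemma-phase}(a), $a_i-|B_i|\le(a_i-a_{i+1})+3\sigma/k_i$. The
second terms contribute at most $3\Phi\sigma\le p$ to the sum. The first terms
telescope over the phases with a common value of $k_i$. Those with $k_i=1$
contribute at most $p$. For each $\ell=1,\ldots,\ceil{\log n}$, those with
$k_i=2^\ell$ contribute at most $w_{\ell L}\le2W/L$.
\end{proof}

Phase $\Phi-1$ is bad, so there is a first bad phase $i^*$. We treat the phases
before and after it separately.

\begin{lemma}
\label{lemma-before}
The interval $J=[1,i^*-1]$ contains a set $E$ of $O(\lambda)$ phases such that
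\[
\sum_{i\in J\setminus E}k_i|B_i|=O(n+p\lambda).
\]
\end{lemma}
\begin{proof}
We may assume that $J$ is nonempty. Suppose first that $f>p/\log^4p$, so that
$\lambda=\Theta(\log p/\log\log p)$. Split $J$ into the interval $J'$ on which
$|V_i|>p/\log p$ and the remaining interval $J''$. We apply
Lemma~\ref{lemma-interval} to each of these that is nonempty. In both
applications $g\le2p$, so the middle term of $H$ is $O(p\log\log p)$.

For $J'$ take $\theta=1/2$. Since $n\le p\ceil{\log p}$, there are
$O(\log\log p)$ exceptional phases. The others contribute $O(n+p\log\log p)$.

For $J''$ take $\theta=1/\sqrt{\log p}$. There are $O(\log p/\log\log p)$
exceptional phases. The first term of $H$ is now $O(p)$, so the others
contribute $O(p\sqrt{\log p}\,\log\log p)=O(p\lambda)$.

Now suppose that $f\le p/\log^4p$, and put
$f'=f+p^{1-\eps/4}\le2p/\log^4p$. At most $f+\sigma$ processors lie outside
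$C_0$, so (C1) gives $|V_1|\le f'\ceil{\log p}$. Let $c=i^*-1$. A processor
outside $S_c$ has either crashed or halted at the end of some phase $i$ with
$1\le i<c$. In the second case it is not in $C_i$, by
Lemma~\ref{lemma-phase}(d), because phase $i+1$ is good. Hence
$p-|S_c|\le f+\Phi\sigma$.

Apply Lemma~\ref{lemma-interval} to $J$ with $\theta=\sqrt{f'/p}$.
By~(\ref{eq-turnover}) we have $g=O(f')$, so $H(|V_1|,g)=O(f'\log^2p)$. The
sum is therefore $O(p\sqrt{f'/p}\,\log^2p)=O(p)$. Finally,
$p/f'\ge\frac12\min\{p/f,\ p^{\eps/4}\}$, so
$|E|\le1+2\log n/\log(p/f')=O(\lambda)$.
\end{proof}

After a bad phase, the processors that remain may know very little, and they
may have to repeat all the jobs. But they are so few that a long time must pass
before their work matters. So this can be costly only a bounded number of
times.

\begin{lemma}
\label{lemma-after}
Every phase $i>i^*$ has $a_i\le3\sigma$. There is a set $E$ of $O(\log p)$ such
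phases with
\[
\sum_{i>i^*,\ i\notin E}k_i|B_i|=O(n).
\]
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lemma-phase}(c). Divide the phases
after $i^*$ into \concept{eras} according to the value of
$\floor{6\log k_i/(\eps\log p)}$. There are at most $12/\eps+1$ eras, since
$k_i\le p^2$. Within an era, the values of $k_i$ differ by a factor of at most
$p^{\eps/6}$. It suffices to prove the second claim for one era.

The era begins with a maximal, possibly empty, interval of good phases. Apply
Lemma~\ref{lemma-interval} to this interval with $\theta=1/2$.
By~(\ref{eq-turnover}) we have $g\le6\sigma+9\Phi\sigma$, so $H=O(n)$. There
are at most $1+\log n$ exceptional phases, and we put them in $E$.

If the era contains a bad phase, put its first bad phase $i$ in $E$ as well. By
Lemma~\ref{lemma-phase}(c), each later phase $j$ of the era has
$k_j|B_j|\le3\sigma k_j/k_i\le3p^{1-\eps/6}$. Together these phases contribute
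at most $3\Phi p^{1-\eps/6}\le p$.
\end{proof}

\begin{lemma}
\label{lemma-total}
Under any adequate rule, every execution with at most $f$ crashes has
$W=O(n+p\lambda)$, and its work is $O(n+p\lambda)$.
\end{lemma}
\begin{proof}
Let $E^*$ consist of $i^*$ and the sets $E$ from Lemmas~\ref{lemma-before}
and~\ref{lemma-after}. It contains $O(\lambda)$ phases with $a_i\le p$, and
$O(\log p)$ further phases with $a_i\le3\sigma$. Since $\lambda=O(\log p)$, the
first part of Lemma~\ref{lemma-waste} gives
\[
\sum_{i\in E^*}w_i=O(p\lambda)+O(W/\log p).
\]
For the other phases write $w_i=k_i|B_i|+k_i(a_i-|B_i|)$. The first terms sum
to $O(n+p\lambda)$ by Lemmas~\ref{lemma-before} and~\ref{lemma-after}, and the
second terms are bounded by Lemma~\ref{lemma-waste}. Altogether
$W\le O(n+p\lambda)+O(W/\log p)$. As $W$ is finite and $p$ is large, the last
term can be absorbed into the left side. Now use~(\ref{eq-work}).
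\end{proof}

Applying this to the broadcast rule, with $\eps=1/2$, and using the reduction
of Section~\ref{section-jobs}, we obtain our first main result.

\begin{theorem}
\label{theorem-broadcast}
For all $t\ge p$ there is a deterministic Do-All algorithm in which each
processor sends at most $O(\log p)$ bits to each other processor per round, and
which, for every $1\le f<p$, does $O(t+p\lambda(p,f))$ work in every execution
with at most $f$ crashes.
\end{theorem}

\begin{corollary}
\label{corollary-rounds}
Fix $0<\alpha<1$. In a congested clique of $p$ processors, of which at most
$\alpha p$ crash, the deterministic round complexity of completing $t\ge p$
tasks is $\Theta(t/p+\log p/\log\log p)$.
\end{corollary}
\begin{proof}
In the algorithm of Theorem~\ref{theorem-broadcast}, no processor halts before
all tasks are performed. Until then, each round adds at least $(1-\alpha)p$ to
the work. So the tasks are complete by a deadline of the stated order, at which
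all processors can stop. The adversary of Theorem~\ref{theorem-lower} gives the
lower bound; its bound on the number of rounds does not depend on when
processors halt.
\end{proof}

Fischer and Gelles also allow a task to take $R$ rounds. Stretching each of our
rounds to $R$ rounds gives the bound $O(R(t/p+\log p/\log\log p))$ in that
setting.

\section{Algorithm based on sparse gossip}
\label{section-gossip}

The broadcast rule sends about $p$ messages per unit of work. We now replace it
with a rule that sends about $p^\eps$. A single sparse network would not do,
because a small set of survivors may be disconnected in it. We instead let the
degree of the network grow in proportion to the phase length $k_i$. Adequacy
allows us to ignore $\sigma/k_i$ processors in phase $i$, and this is about the
number that the adversary can cut off in such a network.

\begin{lemma}
\label{lemma-graph}
Let $D=2\ceil{4/\eps}+1$. For every $k\ge1$ there is a graph $G_k$ on $[p]$, of
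maximum degree at most $2kp^\eps$, with the following property. Every
$S\subseteq[p]$ has a subset $C$ such that $|S\setminus C|\le\sigma/k$ and any
two vertices of $C$ are joined by a path of length at most $D$ within $C$.
\end{lemma}

The proof uses standard estimates for random graphs and is given in
Appendix~\ref{appendix-graph}.

Under the \concept{gossip rule}, no messages are sent in working rounds. In
each of the last $D$ rounds of phase $i$, every active processor $v$ sends
$K_v$ to its neighbors in $G_{k_i}$, and adds to $K_v$ all the sets that it
receives.

\begin{theorem}
\label{theorem-gossip}
Fix $\eps>0$. For all $t\ge p$ there is a deterministic Do-All algorithm that
sends $O(p^{1+\eps})$ messages, each of $O(p\log p)$ bits, and which, for every
$1\le f<p$, does $O(t+p\lambda(p,f))$ work in every execution with at most $f$
crashes.
\end{theorem}
\begin{proof}
We may assume $\eps<1$. Let $C_i$ be the subset of $S_i$ given by
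Lemma~\ref{lemma-graph} for $G_{k_i}$. Its members neither crash nor halt
before the end of phase $i$. So for all $v,v'\in C_i$, processor $v'$ learns by
the end of the phase everything that $v$ knew after the working rounds. This
includes the jobs listed in (C1), (C2) and (C3). The gossip rule is therefore
adequate, and the work bound follows from Lemma~\ref{lemma-total} and
Section~\ref{section-jobs}.

Each message is a set of jobs and can be written with $n$ bits. The number of
messages is at most
\[
\sum_{i\ge0}Da_i\cdot2k_ip^\eps=2Dp^\eps(p+W)=O(p^{1+\eps}\log p),
\]
because $W=O(n+p\lambda)=O(p\log p)$. Running the construction with $\eps/2$ in
place of $\eps$ removes the logarithm.
\end{proof}

The number of messages does not depend on $t$. In particular, when
$t\ge p^{1+\eps}$, work and messages together are $O(t)$ for any number of
crashes.

\section{Conclusions and future work}
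\label{section-conclusions}

We have shown that the deterministic work complexity of synchronous Do-All with
crashes is $\Theta(t+p\lambda(p,f))$ for all $t\ge p$ and $1\le f<p$. This is
the same as with an oracle, and it can be attained either with short messages
or with $O(p^{1+\eps})$ messages.

Our preference lists are not explicit. Bad lists cannot make the algorithms
incorrect, but they can make them slow, and we do not know how to construct or
certify good lists in deterministic polynomial time.

We also make no claim that the number of messages is optimal. The gossip rule
needs networks of constant diameter, since its delay multiplies the term
$p\lambda$. It remains open whether optimal work is compatible with
$p\,(\log p)^{O(1)}$ messages, and what the optimal sum of work and messages is
when $t$ is close to $p$.

\appendix

\section{Proof of Lemma~\ref{lemma-graph}}
\label{appendix-graph}

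If $kp^\eps\ge p$, take the complete graph and $C=S$. Otherwise, include each
possible edge independently with probability $q=kp^{\eps-1}<1$. Put
\[
s=\ceil{10\ln p/q},\qquad \beta=\ceil{50\ln p},\qquad
\delta=\ceil{p^{\eps/2}},
\]
and note that $sq\le11\ln p$. With probability $1-O(p^{-8})$ the graph has the
following three properties.

\begin{enumerate}
\item Every degree is at most $2qp=2kp^\eps$. By the Chernoff bound, this fails
with probability at most $pe^{-qp/3}$.

\item Any two disjoint sets of $s$ vertices are joined by an edge. This fails
with probability at most $p^{2s}e^{-qs^2}\le p^{-8}$.

\item Every set of $x$ vertices, $1\le x\le s$, spans fewer than $\beta x$
edges. For one set the failure probability is at most
$(exq/2\beta)^{\beta x}\le e^{-\beta x}\le p^{-50x}$, and there are at most
$p^x$ sets of size $x$.
\end{enumerate}

Fix such a graph and a set $S$. Repeatedly delete from $S$ a vertex that has
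fewer than $\delta$ neighbors among the vertices still present, and let $C$ be
what remains. Coloring the deleted vertices greedily, in reverse order of
deletion, divides them into at most $\delta$ independent sets. By the second
property each of these has fewer than $2s$ vertices. Hence
\[
|S\setminus C|\le2\delta s\le44\,p^{1-\eps/2}\ln p\,/\,k\le\sigma/k.
\]

Let $\rho=\ceil{4/\eps}$, let $v\in C$, and let $X_j$ be the ball of radius $j$
around $v$ in the subgraph induced by $C$. We claim that $|X_\rho|>s$. Suppose
not. For $j<\rho$, the set $X_{j+1}$ spans at least $\delta|X_j|/2$ edges, since
every vertex of $C$ has at least $\delta$ neighbors in $C$. By the third
property it spans fewer than $\beta|X_{j+1}|$ edges. So
\[
|X_{j+1}|>\frac{\delta}{2\beta}|X_j|\ge p^{\eps/4}|X_j|,
\]
which gives $|X_\rho|>p$, a contradiction.

The balls of radius $\rho$ around any two vertices of $C$ thus either intersect
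or, by the second property, are joined by an edge. The two vertices are
therefore at distance at most $2\rho+1=D$ within $C$.
\hfill\rule{1ex}{0.8em}

\end{document}
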